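\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{bourgain}{Theorem (Bourgain)}
\newtheorem*{bombieri}{Theorem (Bombieri)}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\wiener}[1]{\lVert#1\rVert_{\omega}}
\def\F{\mathbb{F}}
\def\E{\mathsf{E}}
\def\P{\mathsf{P}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\FF{\widehat}

\title[Set addition with two operations]{Set addition with two operations:\\ a short proof of the structure theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
Semchankau and Shkredov described the dense sets $A\subseteq\F_p$ with
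$|A^{r_1}+\dots+A^{r_k}|\ll\sqrt[k]{p^{k-1}|A|}$.
We give a short proof of their three theorems, which uses no regularity, removal or covering lemma and no Pl\"unnecke inequality.
For $k\ge3$ it also shows that their $100\%$ characterization needs neither exceptional elements nor additional assumptions on the exponents.
}

\tableofcontents

\section{Introduction}

For subsets $A,B$ of an abelian group, let $A+B=\{a+b: a\in A,\ b\in B\}$.
Inverse theorems of Freiman's type recover the structure of a set from the smallness of its sumset. Sum--product estimates say that in a field such structure interacts badly with multiplication; see \cite{TV} for both subjects.
Semchankau and Shkredov \cite{SS} studied an inverse problem which involves the two operations at once. This note simplifies their work.

\subsection{The inverse problem}

Let $p$ be a large prime, and let $A^*$ be the set of inverses of the non-zero elements of $A\subseteq\F_p$.
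Semchankau \cite{Sem} showed that a dense set satisfies
\[
|A+A^*|\ge(1-o(1))\min\big(2\sqrt{p|A|},\,p\big).
\]
The bound is attained by $A=P\cap P^*$, where $P$ is an interval.
It is conjectured in \cite{SS} that every large set with $|A+A^*|\le K\sqrt{p|A|}$ arises in a similar way. Apart from boundedly many elements, it should lie in an intersection $P\cap Q^*$ of size $(1+o(1))|P||Q|/p$, where $|P+Q|\le(1+o(1))K\sqrt{p|A|}$.

Two approximations to this statement are proved in \cite{SS} for dense sets. The first has the conjectured constant but $o(p)$ exceptional elements. The second has boundedly many exceptional elements and loses a power of $K$. We reprove both; the conjecture itself is not settled here.

\subsection{Main results}

An \emph{exponent} is a non-zero residue $r$ modulo $p-1$. We put $0^r=0$ and write
\[
A^r=\{a^r:a\in A\},\qquad \sqrt[r]{P}=\{x\in\F_p:x^r\in P\}.
\]
(In \cite{SS} zero is omitted from $A^{-1}$. To follow that convention, delete $0$ from $A$ at the outset, at the cost of one more element.) Throughout, $k\ge2$ is fixed.

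\begin{definition}\label{def:tuples}
A tuple of exponents $(r_1,\dots,r_k)$ is \emph{generic} if $(r_i,p-1)=O(1)$ for all $i$ and $(r_i-r_j,p-1)<p^{1-\delta}$ for all $i\ne j$, with a fixed $\delta>0$.
A generic tuple is \emph{coprime} if every $r_i$ is coprime to $p-1$.
It is \emph{bounded} if, for some $L=O(1)$ coprime to $p-1$, every $Lr_i$ is congruent modulo $p-1$ to an integer of size $O(1)$.
\end{definition}

In the three theorems below, $A\subseteq\F_p$ has size $\alpha p$ with $\alpha\gg1$, the tuple $(r_1,\dots,r_k)$ is generic, and
\[
S=A^{r_1}+\dots+A^{r_k}.
\]

\begin{theorem}[Lower Bound]\label{thm:lower}
One has $|S|\ge(1-o(1))\min(k\alpha^{1/k},1)\,p$.
\end{theorem}

\begin{theorem}[$99\%$ Characterization]\label{thm:99}
Suppose that $|S|\le K\alpha^{1/k}p$. Then there are sets $P_1,\dots,P_k\subseteq\F_p$ such that
\begin{itemize}[itemsep=0.4em]
\item all but $o(p)$ elements of $A$ lie in $\sqrt[r_1]{P_1}\cap\dots\cap\sqrt[r_k]{P_k}$;
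\item $\big|\sqrt[r_1]{P_1}\cap\dots\cap\sqrt[r_k]{P_k}\big|=(1+o(1))\,p^{1-k}|P_1|\cdots|P_k|$;
\item $|P_1+\dots+P_k|\le(1+o(1))K\alpha^{1/k}p$.
\end{itemize}
\end{theorem}

\begin{theorem}[$100\%$ Characterization]\label{thm:100}
Suppose that $|S|\le K\alpha^{1/k}p$. If $k=2$, suppose also that $(r_1,r_2)$ is coprime and bounded. Then there are sets $Q_1,\dots,Q_k\subseteq\F_p$ such that
\begin{itemize}[itemsep=0.4em]
\item all but at most $N$ elements of $A$ lie in $\sqrt[r_1]{Q_1}\cap\dots\cap\sqrt[r_k]{Q_k}$;
\item $\big|\sqrt[r_1]{Q_1}\cap\dots\cap\sqrt[r_k]{Q_k}\big|=(1+o(1))\,p^{1-k}|Q_1|\cdots|Q_k|$;
\item $|Q_1+\dots+Q_k|\le(1+o(1))f(K)\,\alpha^{1/k}p$.
\end{itemize}
Here $N=0$ and $f(K)=K^{k+1}$ if $k\ge3$, while $N=20\min(\alpha^{-1},K^3\alpha^{-1/2})$ and $f(K)=4K^5$ if $k=2$.
\end{theorem}

Theorems \ref{thm:lower} and \ref{thm:99} are Theorems 1 and 2 of \cite{SS}.
Theorem \ref{thm:100} contains Theorem 3 of \cite{SS}, which has $N=O(1/\alpha)$ and $f(K)\ll K^{O(1)}$ and requires a coprime and bounded tuple for every $k$.
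As in that paper, our sets are close to sets of small Wiener norm (Remark \ref{rem:sets}).
We use compactness, so we obtain no rates for the terms $o(1)$; the theorems of \cite{SS} state none.

In \cite{SS}, Theorem \ref{thm:99} is derived from the wrapping lemma of \cite{Sem} and Green's removal lemma \cite{Green}. The $o(p)$ remaining elements are then covered by translates of sets of popular differences. A graph argument bounds the number of translates, and the Pl\"unnecke--Ruzsa inequalities bound the resulting sumset.

We define the sets $Q_i$ directly instead. Roughly speaking, $Q_i$ consists of all $y$ for which $y+P_{i+1}$ has a large intersection with a suitable translate of $S$. This is a level set of a convolution, which gives the second conclusion of Theorem \ref{thm:100}. One injection gives the third. The first is almost immediate for $k\ge3$ and follows from Bessel's inequality for $k=2$. The sets $P_i$ are also built from level sets of convolutions, so one elementary lemma (Lemma \ref{lem:level}) serves both theorems.

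Several ingredients are not new.
The algebraic intersection property, the deduction of the lower bound from it, and the use of Bombieri's bound in a second moment estimate come from \cite{Sem,SS}.
So does the idea of replacing summands by level sets one at a time; see the Technical Lemma of \cite{Sem}.
Definition \ref{def:approx} is a form of the $1$-measurability of Green and Tao \cite{GT-reg}, which Shao \cite{Shao} recently applied to dense sum--product estimates.
He obtains a version of our Proposition \ref{prop:hull} for $A+A$ from a weak regularity lemma and the removal lemma.
Polynomial approximation of level sets is familiar from \cite{GT-primes}, and Step 2 of Proposition \ref{prop:hull} imitates the use of density points in measure-theoretic proofs of removal lemmas, such as \cite{ES}.

\medskip
\noindent\textbf{Organization of the paper}

\begin{itemize}
\item \textbf{Section \ref{sec:prelim}} fixes the notation, quotes two bounds on exponential sums and proves a sumset inequality.
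\item \textbf{Section \ref{sec:wiener}} shows that the summands of a sumset can be replaced by sets with the algebraic intersection property.
\item \textbf{Sections \ref{sec:lower}} and \textbf{\ref{sec:99}} deduce Theorems \ref{thm:lower} and \ref{thm:99}.
\item \textbf{Section \ref{sec:pseudo}} contains the one lemma which is needed only for $k=2$.
\item \textbf{Section \ref{sec:100}} proves Theorem \ref{thm:100}.
\end{itemize}

\section{Definitions and Preliminary Results}\label{sec:prelim}

\subsection{Notation}

A subset of $\F_p$ and its indicator function are denoted by the same letter. We write $\E$ for the average over $\F_p$, call $\E P=|P|/p$ the \emph{density} of $P$, and put $e(x)=e^{2\pi ix/p}$.
Asymptotic notation refers to $p\to\infty$, with $k$, $K$, a positive lower bound for $\alpha$ and the constants of Definition \ref{def:tuples} fixed.

If one of the theorems were false, there would be an $\eps>0$ and a sequence of examples, with $p\to\infty$, for which the terms $o(1)$ cannot be made smaller than $\eps$.
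We therefore let all objects depend on $p$, which runs through a sequence of primes, and it suffices to prove each conclusion along a subsequence.
We pass to subsequences without changing the notation. The words ``slowly enough'' refer to the usual diagonal argument.

\subsection{Fourier transform and Wiener norm}

Put $\FF f(\xi)=\E_xf(x)e(-\xi x)$. Then $f(x)=\sum_\xi\FF f(\xi)e(\xi x)$ and $\E|f|^2=\sum_\xi|\FF f(\xi)|^2$. The \emph{Wiener norm}
\[
\wiener f=\sum_\xi|\FF f(\xi)|
\]
satisfies $\wiener{fg}\le\wiener f\wiener g$.
The convolution $(f*g)(x)=\E_yf(y)g(x-y)$ has Fourier transform $\FF f\,\FF g$. Hence, by Cauchy--Schwarz and Parseval, \emph{a convolution of two or more $[0,1]$-valued functions is $[0,1]$-valued and has Wiener norm at most $1$.}

\subsection{Bounds on exponential sums}

We use the same two estimates as \cite{SS}. They are \cite[Theorem 1]{Bourgain} and a special case of \cite[Theorem 6]{Bombieri}.

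\begin{bourgain}
Let $(r_1,\dots,r_k)$ be generic. There is $\eta=\eta(k,\delta)>0$ such that, uniformly over non-zero $(\xi_1,\dots,\xi_k)\in\F_p^k$,
\[
\E_x\,e(\xi_1x^{r_1}+\dots+\xi_kx^{r_k})\ll p^{-\eta}.
\]
\end{bourgain}

\begin{bombieri}
Let $\Phi,R_1,R_2\in\F_p[x,y]$ have degree at most $d$. Suppose that $\Phi$ is absolutely irreducible and that $R=R_1/R_2$ is a non-constant rational function on the curve $\Phi=0$. Then
\[
\sum_{\substack{x,y\in\F_p\\ \Phi(x,y)=0,\ R_2(x,y)\ne0}}e(R(x,y))\ll_d\sqrt p .
\]
\end{bombieri}

\subsection{Sumsets}

The Cauchy--Davenport theorem \cite[Theorem 5.4]{TV} gives, for non-empty sets,
\begin{equation}\label{eq:CD}
|P_1+\dots+P_k|\ge\min(|P_1|+\dots+|P_k|-k+1,\ p).
\end{equation}
The next lemma is proved in the same way as Ruzsa's triangle inequality \cite[Lemma 2.6]{TV}.

\begin{lemma}\label{lem:ruzsa}
Let $Q_i,X_i,S_i$ $(1\le i\le k)$ be sets such that $|(y+X_i)\cap S_i|\ge n_i>0$ for all $y\in Q_i$. Then
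\[
n_1\cdots n_k\,|Q_1+\dots+Q_k|\le|S_1|\cdots|S_k|\,|X_1+\dots+X_k|.
\]
\end{lemma}

\begin{proof}
For each $w\in Q_1+\dots+Q_k$ fix a representation $w=y_1+\dots+y_k$ with $y_i\in Q_i$. There are at least $n_1\cdots n_k$ ways to choose $x_i\in X_i$ with $y_i+x_i\in S_i$ for all $i$. The tuple
\[
(y_1+x_1,\ \dots,\ y_k+x_k,\ x_1+\dots+x_k)
\]
determines $w$, hence the $y_i$, and hence the $x_i$.
\end{proof}

\section{Approximation by functions of bounded Wiener norm}\label{sec:wiener}

\begin{definition}\label{def:approx}
A set $P$ (that is, a sequence of sets) is \emph{approximable} if for every $\eps>0$ there is an $M$, independent of $p$, such that for all large $p$ some $f:\F_p\to[0,1]$ satisfies
\[
\E|P-f|\le\eps,\qquad\wiener f\le M.
\]
We call $f$ an \emph{$\eps$-approximant} of $P$.
\end{definition}

Changing $o(p)$ elements preserves approximability. So does intersecting a fixed number of approximable sets, since we may multiply their approximants.
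Approximable sets have the \emph{algebraic intersection property} of \cite{SS}, with the same proof.

\begin{lemma}\label{lem:aip}
If $P_1,\dots,P_k$ are approximable and $(r_1,\dots,r_k)$ is generic, then
\[
\big|\sqrt[r_1]{P_1}\cap\dots\cap\sqrt[r_k]{P_k}\big|=p^{1-k}|P_1|\cdots|P_k|+o(p).
\]
\end{lemma}

\begin{proof}
Let $f_i$ be $\eps$-approximants. The fibres of $x\mapsto x^{r_i}$ have size $O(1)$, so the density of the intersection is $\E_x\prod_if_i(x^{r_i})+O(\eps)$. By Fourier expansion and Bourgain's theorem,
\[
\E_x\prod_if_i(x^{r_i})=\sum_{\xi_1,\dots,\xi_k}\prod_i\FF f_i(\xi_i)\cdot\E_x\,e\Big(\sum_i\xi_ix^{r_i}\Big)=\prod_i\E f_i+O(M^kp^{-\eta}).
\]
Finally, $\prod_i\E f_i=\prod_i\E P_i+O(\eps)$, and $\eps$ is arbitrary.
\end{proof}

All our approximable sets come from the following lemma.

\begin{lemma}\label{lem:level}
Let $F:\F_p\to[0,1]$ satisfy $\wiener F=O(1)$, and let $t=t(p)\in[0,1]$. Along a subsequence there is an approximable set $P$ with
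\[
\{F\le t\}\subseteq P\subseteq\{F\le t+o(1)\}.
\]
Likewise, there is an approximable set $Q$ with $\{F\ge t\}\subseteq Q\subseteq\{F\ge t-o(1)\}$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which $t\to\tau$ and the distribution of $F(x)$, for uniformly random $x$, converges weakly to a probability measure $\mu$ on $[0,1]$.
For fixed $\gamma>0$, the set $P=\{F\le\tau+\gamma\}$ contains $\{F\le t\}$ when $p$ is large, and
\[
\E P\ge\mu([0,\tau])-o(1).
\]
Let $\gamma\to0$ slowly enough for both facts to remain true.

Given $\eps>0$, choose a continuous $\phi:[0,1]\to[0,1]$ which equals $1$ on a neighbourhood of $[0,\tau]$ and has $\int\phi\,d\mu\le\mu([0,\tau])+\eps$. For large $p$ we have $P\le\phi(F)$ pointwise, and so
\[
\E|\phi(F)-P|=\E\phi(F)-\E P\le\eps+o(1).
\]
By Weierstrass' theorem there is a polynomial $q:[0,1]\to[0,1]$ with $|q-\phi|\le\eps$. It does not depend on $p$, so $\wiener{q(F)}=O_\eps(1)$ by submultiplicativity. Thus $q(F)$ is a $3\eps$-approximant of $P$.
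For the last assertion, replace $F$ and $t$ by $1-F$ and $1-t$.
\end{proof}

The next proposition takes the place of both the wrapping lemma and the removal lemma.

\begin{proposition}\label{prop:hull}
Let $k\ge2$, let $B_1,\dots,B_k\subseteq\F_p$, and put $S=B_1+\dots+B_k$. Along a subsequence there are approximable sets $P_1,\dots,P_k$ with
\[
|B_i\setminus P_i|=o(p)\quad\text{for all }i,\qquad |(P_1+\dots+P_k)\setminus S|=o(p).
\]
\end{proposition}

\begin{proof}
For sets $C_1,\dots,C_k$ put
\[
\Lambda=p^{-k}\,\big|\{(x_1,\dots,x_k)\in C_1\times\dots\times C_k:\ x_1+\dots+x_k\notin S\}\big|.
\]

\emph{Step 1: approximable sets with $\Lambda=o(1)$.}
Start with $C_i=B_i$, so that $\Lambda=0$. We replace the sets one at a time, keeping $\Lambda=o(1)$.
When it is the turn of $C_i=B_i$, let $F$ be the convolution of $\F_p\setminus S$ with the sets $-C_j$, $j\ne i$. Then
\[
\wiener F\le1,\qquad\Lambda=\E_x\,C_i(x)F(x),
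\]
and $F$ does not depend on $C_i$. By Markov's inequality, $F\le\sqrt\Lambda$ at all but at most $\sqrt\Lambda\,p=o(p)$ elements of $B_i$.
Replace $C_i$ by the set given by Lemma \ref{lem:level} with $t=\sqrt\Lambda$. The new set is approximable and misses $o(p)$ elements of $B_i$. On it $F=o(1)$ uniformly, so the new value of $\Lambda$ is again $o(1)$.

\smallskip
\emph{Step 2: making every sum popular.}
Let $C_1,\dots,C_k$ be the sets obtained at the end of Step 1. Fix $\eps>0$ and $\eps$-approximants $f_i$ of $C_i$ with $\wiener{f_i}\le M$. Put
\[
\Gamma=\{\xi:\max_i|\FF f_i(\xi)|\ge\eps^2/M\},\qquad U=\{u:|e(\xi u)-1|\le\eps\text{ for all }\xi\in\Gamma\}.
\]
Then $|\Gamma|\le kM^2/\eps^2$, so by the pigeonhole principle $|U|\ge cp$ with $c>0$ independent of $p$. Also
\begin{equation}\label{eq:tail}
\sum_{\xi\notin\Gamma}|\FF f_i(\xi)|^2\le\frac{\eps^2}M\wiener{f_i}\le\eps^2 .
\end{equation}
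For $u\in U$, Parseval's identity gives $\E_x|f_i(x+u)-f_i(x)|^2\le\eps^2+4\eps^2$, and hence $|C_i\,\triangle\,(C_i+u)|\le5\eps p$.

Choose $u_2,\dots,u_k\in U$ uniformly and independently, and let $u_1=-u_2-\dots-u_k$. By the triangle inequality, $|C_i\,\triangle\,(C_i+u_i)|\le5k\eps p$ for every $i$. Define
\[
P_i=\big\{x\in C_i:\ \P(x+u_i\notin C_i)\le1/(2k)\big\}.
\]
Markov's inequality gives $|C_i\setminus P_i|\le10k^2\eps p$.

Let $w=x_1+\dots+x_k$ with $x_i\in P_i$. With probability at least $1/2$, we have $x_i+u_i\in C_i$ for all $i$, and these $k$ elements also sum to $w$. So $w$ has at least $(cp)^{k-1}/2$ representations in $C_1+\dots+C_k$. Therefore
\[
|(P_1+\dots+P_k)\setminus S|\le2c^{1-k}\Lambda p=o(p).
\]
Now let $\eps\to0$ slowly enough. Then $|C_i\setminus P_i|=o(p)$, so the sets $P_i$ are approximable and have the required properties.
\end{proof}

\begin{remark}\label{rem:sets}
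In \cite{SS} the approximants are sets of Wiener norm $p^{o(1)}$. We do not need these, but every approximable set $P$ has one.
Take $f$, $M$ and $\Gamma$ for $P$ as in Step 2, and let $f_\Gamma$ be the part of the Fourier series of $f$ supported on $\Gamma$. It is real, and $\E|P-f_\Gamma|\le2\eps$ by \eqref{eq:tail}.
Cut the circle into $O(M)$ arcs of length at most $1/(4M)$, and divide $\F_p$ into cells according to the arcs containing $e(\xi x)$, $\xi\in\Gamma$.
Let $W$ be the union of the cells on which $f_\Gamma$ takes a value at least $1/2$.
Since $f_\Gamma$ varies by at most $1/4$ on a cell, $|P-f_\Gamma|\ge1/4$ on $P\triangle W$, and so $|P\triangle W|\le8\eps p$.
Each cell is an intersection of $|\Gamma|$ arithmetic progressions, and a progression has Wiener norm $O(\log p)$. Hence $\wiener W\le(\log p)^{O_\eps(1)}$, and it remains to let $\eps\to0$ slowly enough.
\end{remark}

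\section{Proof of the Lower Bound}\label{sec:lower}

Apply Proposition \ref{prop:hull} to the sets $B_i=A^{r_i}$. Let $\sigma$ be the density of $S$, let $\omega_i$ be the density of $P_i$, and put
\[
A_0=A\cap\sqrt[r_1]{P_1}\cap\dots\cap\sqrt[r_k]{P_k}.
\]
The power maps have fibres of size $O(1)$, so $\sigma,\omega_i\gg1$ and
\begin{equation}\label{eq:basic}
|A\setminus A_0|=o(p),\qquad|P_1+\dots+P_k|\le(1+o(1))|S|.
\end{equation}
The first of these relations with Lemma \ref{lem:aip}, and the second on its own, give
\begin{equation}\label{eq:densities}
\omega_1\cdots\omega_k\ge\alpha-o(1),\qquad\omega_i\le\sigma+o(1).
\end{equation}
By \eqref{eq:CD}, \eqref{eq:basic} and the inequality between the arithmetic and geometric means,
\[
\sigma\ge\min(\omega_1+\dots+\omega_k,\,1)-o(1)\ge\min(k\alpha^{1/k},\,1)-o(1).
\]
This proves Theorem \ref{thm:lower}.\qed

\section{Proof of the $99\%$ Theorem}\label{sec:99}

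Take the same sets $P_i$. The first and third conclusions of Theorem \ref{thm:99} follow from \eqref{eq:basic}. The second is Lemma \ref{lem:aip}, because $\omega_i\gg1$.\qed

\section{Translates of pseudorandom sets}\label{sec:pseudo}

Suppose that $T$ is a random subset of $P$ of relative density $\theta$. Then the translates of $T-\theta P$ are nearly orthogonal, so a given set can correlate with only a few of them. We show that the same holds for sets such as $T=P\cap Q^*$. The correlation estimate \eqref{eq:orth} below is a version of \cite[Lemma 2]{SS} for two exponents.

\begin{lemma}\label{lem:bessel}
Let $(r,s)$ be coprime and bounded, let $P,Q$ be approximable sets of densities $\omega,\theta$, and put
\[
T=\{x^r:\ x^r\in P,\ x^s\in Q\}.
\]
Let $S$ be any set of density $\sigma$, and let $\lambda\gg1$. Then the number of $y\in\F_p$ with
\begin{equation}\label{eq:bad}
|(y+T)\cap S|-\theta\,|(y+P)\cap S|\ge\lambda p
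\end{equation}
is at most $\sigma\omega\theta/\lambda^2+o(1)$.
\end{lemma}

\begin{proof}
Put $g=T-\theta P$. Lemma \ref{lem:aip} gives $\E T=\omega\theta+o(1)$, whence $\E g^2=\omega\theta(1-\theta)+o(1)$. We claim that
\begin{equation}\label{eq:orth}
\E_z\,g(z)g(z-h)=o(1)\qquad\text{uniformly in }h\ne0.
\end{equation}
Granting this, let $Y$ consist of $m$ elements satisfying \eqref{eq:bad}, where $1\le m\le\lambda^{-2}+2$. By Cauchy--Schwarz,
\[
(m\lambda)^2\le\Big(\E_z\,S(z)\sum_{y\in Y}g(z-y)\Big)^2\le\sigma\,\E_z\Big(\sum_{y\in Y}g(z-y)\Big)^2\le\sigma m\omega\theta+o(1).
\]
So $m\le\sigma\omega\theta/\lambda^2+o(1)$. In particular $m=\lfloor\lambda^{-2}\rfloor+2$ is impossible, and we may take $Y$ to be the set of all such elements.

It remains to prove \eqref{eq:orth}. The set $T$ does not change when $r$ and $s$ are multiplied by a unit modulo $p-1$. We may therefore assume that they are distinct integers of size $O(1)$, with $r>0$. Both are odd, being coprime to $p-1$.

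We have $g(x^r)=P(x^r)(Q(x^s)-\theta)$. Let $f_1,f_2$ be $\eps$-approximants of $P,Q$. Since the power maps are bijections, the average in \eqref{eq:orth} changes by at most $6\eps$ if we replace $g(x^r)$ by
\[
f_1(x^r)\big(f_2(x^s)-\E f_2\big)=\sum_a\sum_{u\ne0}\FF f_1(a)\FF f_2(u)\,e(ax^r+ux^s).
\]
The average then becomes a linear combination of the sums
\[
\frac1p\sum_{x^r-y^r=h}e(R(x,y)),\qquad R=ax^r+by^r+ux^s+vy^s,\quad u,v\ne0,
\]
with coefficients of total absolute value at most $M^4$. At most two terms of such a sum have $xy=0$. The polynomial $x^r-(y^r+h)$ is absolutely irreducible by Eisenstein's criterion, as $y^r+h$ has simple roots. By Bombieri's theorem, each of these normalized sums is $O(p^{-1/2})$ provided that $R$ is not constant on the curve. Since $\eps$ is arbitrary, this will give \eqref{eq:orth}.

Suppose that $R$ is constant on the curve. Let $\zeta\in\overline{\F}_p$ be a primitive $r$-th root of unity. The map $(x,y)\mapsto(\zeta x,y)$ preserves the curve and changes $R$ by $u(\zeta^s-1)x^s$. Hence $s=nr$ for an integer $n$, which is odd and different from $1$. In the variable $z=x^r$, the rational function
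\[
az+b(z-h)+uz^n+v(z-h)^n
\]
is then constant. But if $n<0$ it has a pole at $0$, and if $n\ge3$ its coefficient of $z^{n-1}$ is $-nvh\ne0$. This contradiction completes the proof.
\end{proof}

\section{Proof of the $100\%$ Theorem}\label{sec:100}

We keep the notation of Section \ref{sec:lower} and read indices modulo $k$. The hypothesis of Theorem \ref{thm:100} says that $\sigma^k/\alpha\le K^k$.

In each of the two cases below we choose translates $S_i$ of $S$ and thresholds $c_i\le1$ with $c_i\gg1$. The function
\[
F_i(y)=\frac1p\,|(y+P_{i+1})\cap S_i|
\]
is the convolution of $S_i$ and $-P_{i+1}$. So Lemma \ref{lem:level} gives approximable sets $Q_i$ with
\[
\{F_i\ge c_i\}\subseteq Q_i\subseteq\{F_i\ge c_i-o(1)\}.
\]
By Lemma \ref{lem:ruzsa} with $X_i=P_{i+1}$, and by \eqref{eq:basic},
\begin{equation}\label{eq:sum}
|Q_1+\dots+Q_k|\le(1+o(1))\,\frac{\sigma^k}{c_1\cdots c_k}\,|S|.
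\end{equation}
Once the first conclusion of the theorem is known, we have $|Q_i|\gg p$, and the second follows from Lemma \ref{lem:aip}. Thus we only need to check that $Q_i$ contains enough of $B_i=A^{r_i}$ and to evaluate the bound \eqref{eq:sum}.

\subsection{Three or more summands}

Let $k\ge3$ and $V_i=\sum_{j\ne i}B_j$. Each $V_i$ has at least two summands, so Proposition \ref{prop:hull} applies to it as well as to $S$. Take for $P_j$ the intersection of all the sets produced for $B_j$ in these applications. Then \eqref{eq:basic} and \eqref{eq:densities} still hold, and in addition
\[
\Big|\Big(\sum_{j\ne i}P_j\Big)\setminus V_i\Big|=o(p)\qquad\text{for all }i.
\]
Fix any $t_i\in\sum_{j\ne i,i+1}P_j$ and put
\[
S_i=S-t_i,\qquad c_i=\frac1p\,|(t_i+P_{i+1})\cap V_i|=\omega_{i+1}-o(1).
\]
If $y\in B_i$, then $y+V_i\subseteq S$, so $F_i(y)\ge c_i$. Hence $B_i\subseteq Q_i$, with no exceptions.
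By \eqref{eq:densities} we have $c_1\cdots c_k\ge\alpha-o(1)$, and \eqref{eq:sum} gives
\[
|Q_1+\dots+Q_k|\le(1+o(1))K^k|S|\le(1+o(1))K^{k+1}\alpha^{1/k}p.
\]

\subsection{Two summands}

Let $k=2$. If $\sigma^3>\alpha$, then $p<(\sigma^2/\alpha)|S|\le K^2|S|$. In particular $K>1$, and the theorem holds with $Q_1=Q_2=\F_p$.
So assume that $\sigma^3\le\alpha$, and put
\[
S_1=S_2=S,\qquad c_1=c_2=\frac{\alpha}{2\sigma}.
\]
Then \eqref{eq:sum} gives
\[
|Q_1+Q_2|\le(4+o(1))\frac{\sigma^4}{\alpha^2}|S|\le(4+o(1))K^5\alpha^{1/2}p.
\]

Let $\{i,j\}=\{1,2\}$. We apply Lemma \ref{lem:bessel} with $(r,s)=(r_j,r_i)$, $P=P_j$, $Q=P_i$ and $\lambda=\alpha/3$. The set $T$ of that lemma contains $A_0^{r_j}$. For $y\in B_i\setminus Q_i$ we have $y+A_0^{r_j}\subseteq S$ and $F_i(y)<c_i$, so \eqref{eq:basic} and \eqref{eq:densities} give
\[
|(y+T)\cap S|\ge(\alpha-o(1))p,\qquad\omega_i\,|(y+P_j)\cap S|\le(\alpha/2+o(1))p.
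\]
Every such $y$ therefore satisfies \eqref{eq:bad} when $p$ is large, and
\[
|B_i\setminus Q_i|\le\frac{9\sigma\omega_1\omega_2}{\alpha^2}+o(1)\le\frac{10\sigma^3}{\alpha^2}.
\]
Both power maps are bijections, so at most $20\sigma^3/\alpha^2$ elements of $A$ lie outside $\sqrt[r_1]{Q_1}\cap\sqrt[r_2]{Q_2}$. This number is at most $20/\alpha$ because $\sigma^3\le\alpha$, and at most $20K^3\alpha^{-1/2}$ because $\sigma\le K\alpha^{1/2}$. Theorem \ref{thm:100} is proved.\qed

\end{document}
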